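\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[utf8]{inputenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\na}{\mathsf{na}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\e}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\lt}{\log\abs{t}^{-1}}
\newcommand{\diamant}{\medskip\begin{center}$\diamond$\end{center}\medskip}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\title[Degenerations and Lyapunov exponents]{Degenerations of linear
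representations and Lyapunov exponents: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dujardin and Favre proved that in a meromorphic family of random products in
$\SL(2,\C)$, the Lyapunov exponent grows near a pole at a logarithmic rate given
by the non-Archimedean Lyapunov exponent of the family. We give a short proof of
this theorem, based on linear algebra and the law of large numbers. It works in
every dimension and requires only a first moment.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Fix a finitely generated group $G$, with the word length attached to some finite
symmetric generating set, and a probability measure $\sm$ on $G$. Two hypotheses
will be in force throughout:
\begin{itemize}
\item[(A1)] no proper subgroup of $G$ contains $\supp(\sm)$;
\item[(A2)] the mean length $\Lambda:=\int\length(g)\,d\sm(g)$ is finite.
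\end{itemize}
Let $g_1,g_2,\ldots$ be independent with law $\sm$. We put $\ell_n=g_n\cdots g_1$
and $\ell_0=1$, and write $\sE$ for the expectation. A representation $\rho$ of
$G$ by invertible matrices over a field with an absolute value has a (top)
\emph{Lyapunov exponent}
\begin{equation}\tag{1}\label{eq:def}
\chi=\lim_{n\to\infty}\frac1n\,\sE\log\norm{\rho(\ell_n)}.
\end{equation}
It does not depend on the matrix norm and is invariant under conjugacy. For a
submultiplicative norm the limit is also an infimum.

Over $\C$, the dependence of $\chi$ on the data has been much studied. Continuity
under irreducibility assumptions goes back to Furstenberg and Kifer \cite{FK} and
Hennion \cite{Hennion}. For compactly supported laws these assumptions were
removed by Bocker and Viana \cite{BV} in dimension 2, and by Avila, Eskin and
Viana \cite{AEV} in general. These results are about matrices which converge. In
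this note the matrices are allowed to escape to infinity.

\medskip

Let $K\subset\C(\!(t)\!)$ be the field of germs of meromorphic functions at
$0\in\C$, with the absolute value $\abs{f}_\na=\exp(-\ord_{t=0}f)$. A
representation $\rho:G\to\GL(d,K)$ can be read in two ways. Since $G$ is finitely
generated, evaluation at $t$ gives a representation $\rho_t:G\to\GL(d,\C)$ for all
small $t\neq0$, whose exponent we denote by $\chi(t)$. On the other hand,
\eqref{eq:def} may be applied to $\rho$ itself with the norm
$\norm{\gamma}_\na=\max_{i,j}\abs{\gamma_{ij}}_\na$. This defines the
\emph{non-Archimedean Lyapunov exponent} $\chi_\na$.

\begin{mthm}\label{Thm:main}
Assume \textup{(A1)} and \textup{(A2)}. For every $d\geq1$ and every
representation $\rho:G\to\GL(d,K)$,
\begin{equation}\tag{2}\label{eq:main}
\lim_{t\to0}\frac{\chi(t)}{\lt}=\chi_\na.
\end{equation}
\end{mthm}

This contains the main theorem of Dujardin and Favre \cite[Theorem A]{DF}. There
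$\rho$ takes values in $\SL(2,\mathbb M)$, where $\mathbb M\subset K$ is the ring
of meromorphic functions on the unit disk with no pole outside $0$, and $\sm$ has
a moment of some order larger than $1$. The extension to higher dimension is one
of the questions raised in the introduction of \cite{DF}. Applying Theorem
\ref{Thm:main} to the exterior powers of $\rho$ and taking successive differences
gives \eqref{eq:main} for each of the $d$ Lyapunov exponents.

The simplest instance is $G=\Z$ with $\sm$ the Dirac mass at a generator. Then
\eqref{eq:main} is the familiar fact that the growth of the largest eigenvalue of
a meromorphic matrix can be read off the Newton polygon of its characteristic
polynomial.

\medskip

Here is the idea of the proof. Endow $\C^d$ with the sup norm and $M_d(\C)$ with
the corresponding operator norm. We compare the average growth of the norm with
the average growth of the slowest vector:
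\[
a_n(t)=\frac{\sE\log\norm{\rho_t(\ell_n)}}{n\lt},\qquad
b_n(t)=\inf_{\norm{v}=1}\frac{\sE\log\norm{\rho_t(\ell_n)v}}{n\lt}.
\]
The ratio $\chi(t)/\lt$ always lies between $b_n(t)$ and $a_n(t)$. Letting $t\to0$
and then $n\to\infty$ in $a_n(t)$ gives $\chi_\na$, so the problem is to exchange
two limits. Call $\rho$ \emph{absolutely irreducible} if $\rho(G)$ spans $M_d(K)$
over $K$. In this case the exchange is justified by the following result.

\begin{mthm}\label{Thm:uniform}
Assume \textup{(A1)} and \textup{(A2)}, and let $\rho:G\to\GL(d,K)$ be absolutely
irreducible. Then for some $r\in(0,1)$,
\[
\delta_n:=\sup_{0<\abs{t}<r}\big(a_n(t)-b_n(t)\big)\longrightarrow0
\quad\text{as }n\to\infty.
\]
\end{mthm}

Indeed, let $n$ be a large multiple of $k$ and follow any vector for $n$ steps. By
the law of large numbers, its growth rate is hardly ever much below $b_k$. By
irreducibility, it grows as fast as the norm with a probability bounded below by
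some fixed $p>0$. So $b_n$ is essentially at least $(1-p)b_k+pa_n$, and the gap
shrinks by a factor $1-p$ from scale $k$ to scale $n$. The constants are uniform
in $t$, because finitely many meromorphic functions are all bounded by one power
of $\abs{t}^{-1}$.

When $\rho$ is not absolutely irreducible, we put it in block triangular form and
use induction on $d$.

\diamant

The argument of \cite{DF} is divided according to a classification of the
subgroups of $\SL(2,\C(\!(t)\!))$. For non-elementary groups, Dujardin and Favre
develop Furstenberg's theory on the Berkovich line and pass to the limit in the
stationary measures, either in blow-ups or in the hybrid space. Three kinds of
elementary groups are then treated separately. Another route to the non-elementary
case is provided by Azemar, Gadre, Gou\"ezel, Haettel, Lessa and Uyanik
\cite[Theorem C]{AGGHLU}. They prove that the drift is lower semicontinuous along
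actions on uniformly hyperbolic spaces which converge to a non-elementary action,
using Schottky sets and the pivotal times of Gou\"ezel \cite{Gouezel}.

The proof below needs no stationary measure, limit space, hyperbolic geometry or
classification of subgroups. Apart from basic probability it quotes three
classical theorems, due to Burnside, Puiseux and Kingman. They are stated in
\S\ref{sec:reducible} and serve only in the induction step.

Several of the ideas have a history. For a single irreducible complex
representation, the fact that all vectors grow at the top rate is due to
Furstenberg and Kifer \cite{FK} and Hennion \cite{Hennion}, and so is the complex
version of Lemma \ref{lem:blocks}. The martingale decomposition of the norm cocycle
is standard, see \cite{BQ}. Inequality \eqref{eq:finite set} is a variant of the
quasi-multiplicativity of irreducible families of matrices used by Feng
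\cite{Feng}. Deducing continuity from uniform finite-time estimates is the theme
of the book of Duarte and Klein \cite{DK}. The step that we have not found
elsewhere is the contraction inequality \eqref{eq:contraction}, which replaces the
usual compactness argument.

We do not reprove the results of \cite{DF} on the limits of stationary measures,
which are of independent interest. The question, also asked there, of the size of
$\chi(t)-\chi_\na\lt$ is not addressed either.

\diamant

Section \ref{sec:prelim} contains the elementary estimates, including the upper
bound in \eqref{eq:main}. Absolutely irreducible representations are treated in
Section \ref{sec:irreducible}, and the remaining ones in Section
\ref{sec:reducible}.

\section{Norms and averages}\label{sec:prelim}

Fix $\rho:G\to\GL(d,K)$. Choose $r\in(0,1)$ so that the images of the generators
are holomorphic on $\{0<\abs{t}<r\}$. We shall decrease $r$ finitely many times,
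and $t$ always ranges over this punctured disk. For $g\in G$ and
$v\in\C^d\setminus\{0\}$ put
\[
\kappa_t(g)=\frac{\log\norm{\rho_t(g)}}{\lt},\qquad
\sigma_t(g,v)=\frac{\log\big(\norm{\rho_t(g)v}/\norm{v}\big)}{\lt},\qquad
\kappa_\na(g)=\log\norm{\rho(g)}_\na.
\]
Thus $na_n(t)=\sE\,\kappa_t(\ell_n)$ and
$nb_n(t)=\inf_v\sE\,\sigma_t(\ell_n,v)$. Similarly we set
$na_n^\na=\sE\,\kappa_\na(\ell_n)$, so that $a_n^\na\to\chi_\na$. The functions
$\kappa_t$ and $\kappa_\na$ are subadditive on $G$, and $\sigma_t$ is a cocycle:
\begin{equation}\label{eq:cocycle}
\sigma_t(hg,v)=\sigma_t(h,\rho_t(g)v)+\sigma_t(g,v).
\end{equation}

A nonzero $f\in K$ satisfies $\log\abs{f(t)}/\lt\to\log\abs{f}_\na$ as $t\to0$.
Hence $\kappa_t(g)\to\kappa_\na(g)$ for every $g$. Decreasing $r$, we obtain $C>0$
such that $\kappa_t\leq C$ on the generators, for all $t$. Since
$-\kappa_t(g^{-1})\leq\sigma_t(g,v)\leq\kappa_t(g)$, it follows that
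\begin{equation}\label{eq:length}
\abs{\sigma_t(g,v)},\ \abs{\kappa_t(g)},\ \abs{\kappa_\na(g)}\ \leq\ C\length(g).
\end{equation}

\begin{lem}\label{lem:sandwich}
For all $k,q\geq1$ we have $a_{kq}(t)\leq a_k(t)$ and
\begin{equation}\label{eq:sandwich}
b_k(t)\leq\frac{\chi(t)}{\lt}\leq a_k(t).
\end{equation}
Moreover $a_k(t)\to a_k^\na$ as $t\to0$, and
$\limsup_{t\to0}\chi(t)/\lt\leq\chi_\na$.
\end{lem}

\begin{proof}
The sequence $na_n(t)$ is subadditive, while $nb_n(t)$ is superadditive by
\eqref{eq:cocycle} and the independence of the increments. Therefore
$b_k\leq b_{kq}\leq a_{kq}\leq a_k$, and letting $q\to\infty$ gives
\eqref{eq:sandwich}. The convergence of $a_k(t)$ follows from \eqref{eq:length},
(A2) and dominated convergence. For the last assertion let $t\to0$ and then
$k\to\infty$ in \eqref{eq:sandwich}.
\end{proof}

\section{Degenerations: absolutely irreducible representations}
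\label{sec:irreducible}

In this section $\rho(G)$ is assumed to span $M_d(K)$. We write $x^+=\max(x,0)$.

\subsection{Proof of Theorem \ref{Thm:uniform}}
We need one estimate for each tail of the random variable $\sigma_t(\ell_n,v)$.
The first says that it inherits a fixed share of the growth of the norm above any
level.

\begin{lem}\label{lem:upper}
If $r$ is small enough, there exist $p\in(0,1]$ and $C_1\geq0$ such that for all
$t$, $v$, $n\geq1$ and $c\in\R$,
\[
\sE\big(\sigma_t(\ell_n,v)-c\big)^+\geq p\,\big(na_n(t)-c\big)-C_1.
\]
\end{lem}

The second is a one-sided law of large numbers, and does not use irreducibility.

\begin{lem}\label{lem:lower}
For every $k\geq1$ there is a sequence $\e_k(q)$, tending to $0$ as $q\to\infty$,
such that for all $t$, $v$ and $n=kq$,
\[
\sE\big(nb_k(t)-\sigma_t(\ell_n,v)\big)^+\leq n\,\e_k(q).
\]
\end{lem}

Both lemmas are proved in \S\ref{subs:lemmas}. Let us first deduce the theorem.
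Take $n=kq$ and $c=nb_k(t)$, and subtract the second estimate from the first.
Since $x=x^+-(-x)^+$, we get
\[
\sE\,\sigma_t(\ell_n,v)-nb_k(t)\geq pn\big(a_n(t)-b_k(t)\big)-C_1-n\,\e_k(q).
\]
Take the infimum over $v$ and divide by $n$. After rearranging, this reads
\[
a_n(t)-b_n(t)\leq(1-p)\big(a_n(t)-b_k(t)\big)+\frac{C_1}{n}+\e_k(q).
\]
As $a_n(t)\leq a_k(t)$, taking the supremum over $t$ yields
\begin{equation}\label{eq:contraction}
\delta_{kq}\leq(1-p)\,\delta_k+\frac{C_1}{kq}+\e_k(q).
\end{equation}
We have $0\leq\delta_n\leq2C\Lambda$ by \eqref{eq:length}, and $n\delta_n$ is
subadditive as a supremum of subadditive sequences. So $\delta_n$ has a finite
limit $\delta\geq0$. Letting $q\to\infty$ and then $k\to\infty$ in
\eqref{eq:contraction} gives $\delta\leq(1-p)\delta$, that is, $\delta=0$. \qed

\subsection{Proof of Theorem \ref{Thm:main} in the absolutely irreducible case}
\label{subs:irreducible}
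By \eqref{eq:sandwich}, the ratio $\chi(t)/\lt$ is within $\delta_n$ of $a_n(t)$.
Since $a_n(t)\to a_n^\na$, for every $n$ we have
\[
\limsup_{t\to0}\left|\frac{\chi(t)}{\lt}-\chi_\na\right|
\leq\delta_n+\abs{a_n^\na-\chi_\na}.
\]
The right hand side tends to $0$ as $n\to\infty$. \qed

\subsection{The two tail estimates}\label{subs:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:upper}]
Let $G^+$ be the monoid generated by $\supp(\sm)$. The $K$-span of $\rho(G^+)$ is
a unital algebra, so by Cayley--Hamilton it contains the inverse of each of its
invertible matrices. By (A1) it contains $\rho(G)$, hence equals $M_d(K)$. Choose
a set $S\subset G^+$ of $d^2$ elements whose images form a basis, and expand the
matrix units as
\[
e_{ij}=\sum_{s\in S}f_{ijs}\,\rho(s),\qquad f_{ijs}\in K.
\]
For $r$ small enough these identities hold at every $t$, and
$\sum_{i,j,s}\abs{f_{ijs}(t)}\leq\abs{t}^{-C_2}$ for some $C_2\geq0$. Given $v$,
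pick $j$ with $\abs{v_j}=\norm{v}$. For any $\gamma\in M_d(\C)$, the vector
$\gamma e_{ij}v$ is $v_j$ times the $i$-th column of $\gamma$. Therefore
\[
\norm{\gamma}\,\norm{v}\leq\sum_{i=1}^d\norm{\gamma e_{ij}v}
\leq\abs{t}^{-C_2}\max_{s\in S}\norm{\gamma\rho_t(s)v}.
\]
Taking $\gamma=\rho_t(g)$, we obtain for all $g\in G$
\begin{equation}\label{eq:finite set}
\kappa_t(g)\leq C_2+\max_{s\in S}\sigma_t(gs,v).
\end{equation}
In particular
\begin{equation}\label{eq:sum}
na_n(t)-c-C_2\leq\sum_{s\in S}\sE\big(\sigma_t(\ell_ns,v)-c\big)^+.
\end{equation}

Since $S$ is a finite subset of $G^+$, there are integers $n_s\geq0$ and a number
$\theta\in(0,1]$ such that each event $\{\ell_{n_s}=s\}$ has probability at least
$\theta$. Conditionally on this event, $\ell_{n+n_s}$ has the law of $\ell_ns$.
With $n_0=\max_s n_s$, it follows that
\[
\theta\,\sE\big(\sigma_t(\ell_ns,v)-c\big)^+
\leq\sE\big(\sigma_t(\ell_{n+n_s},v)-c\big)^+
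\leq\sE\big(\sigma_t(\ell_n,v)-c\big)^++C\Lambda n_0.
\]
In the second inequality we removed the \emph{last} $n_s$ steps, using
\eqref{eq:cocycle} and \eqref{eq:length}. Inserting this in \eqref{eq:sum} proves
the lemma with $p=\theta/d^2$ and $C_1=C_2+C\Lambda n_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
Cut the walk into independent blocks $h_i=g_{ik}\cdots g_{(i-1)k+1}$, each
distributed as $\ell_k$, and let $\sE_i$ be the conditional expectation given
$h_1,\ldots,h_i$. By \eqref{eq:cocycle},
\[
\sigma_t(\ell_n,v)=\sum_{i=1}^qX_i,\qquad\text{where }
X_i=\sigma_t\big(h_i,\rho_t(\ell_{(i-1)k})v\big).
\]
The definition of $b_k$ gives $\sE_{i-1}X_i\geq kb_k(t)$. Hence
\[
\big(nb_k(t)-\sigma_t(\ell_n,v)\big)^+\leq\abs{M},\qquad\text{where }
M=\sum_{i=1}^q(X_i-\sE_{i-1}X_i).
\]
By \eqref{eq:length} we have $\abs{X_i}\leq Y_i:=C\length(h_i)$. The $Y_i$ are
integrable, identically distributed, and do not involve $t$ or $v$. For $R>0$,
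split $X_i$ into $X_i\mathbf 1_{Y_i\leq R}$ and $X_i\mathbf 1_{Y_i>R}$, and split
$M$ accordingly. The first part is a sum of $q$ martingale differences, which are
orthogonal and of $L^2$ norm at most $R$. Bounding the second part term by term in
$L^1$, we get
\[
\sE\abs{M}\leq R\sqrt q+2q\,\sE\big(Y_1\mathbf 1_{Y_1>R}\big).
\]
Take $R=q^{1/4}$. Since $q\leq n$, the lemma holds with
$\e_k(q)=q^{-1/4}+2\,\sE\big(Y_1\mathbf 1_{Y_1>q^{1/4}}\big)$.
\end{proof}

\section{Degenerations: reducible representations}\label{sec:reducible}

We use the following classical theorems.
\begin{itemize}
\item \emph{Burnside} \cite[Ch.~XVII, \S3]{Lang}. If $F$ is an algebraically
closed field, every proper unital subalgebra of $M_d(F)$ preserves a subspace of
$F^d$ other than $0$ and $F^d$.
\item \emph{Puiseux} \cite[\S8]{Forster}. An algebraic closure $\overline K$ of
$K$ is given by the union, over $N\geq1$, of the fields of meromorphic germs in
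the variable $t^{1/N}$.
\item \emph{Kingman} \cite{Kingman}, in the following special case. If
$\kappa:G\to\R$ is subadditive and $\abs{\kappa}\leq C\length$, then
$\kappa(\ell_n)/n$ converges in $L^1$ to the constant
$\lim_n\sE\,\kappa(\ell_n)/n$.
\end{itemize}

\subsection{Block triangular representations}
Suppose that
\begin{equation}\label{eq:blocks}
\rho(g)=\begin{pmatrix}\rho'(g)&\beta(g)\\0&\rho''(g)\end{pmatrix},
\end{equation}
where $\rho'$ and $\rho''$ are representations over $K$ of positive dimension. We
mark with primes the quantities attached to them.

\begin{lem}\label{lem:blocks}
We have $\chi(t)\geq\max(\chi'(t),\chi''(t))$ and
$\chi_\na\leq\max(\chi'_\na,\chi''_\na)$.
\end{lem}

\begin{proof}
The first inequality holds because the norm of a matrix is at least that of its
diagonal blocks. For the second, conjugate $\rho$ by the block diagonal matrix
$\diag(t^jI,I)$, with $j\geq0$. This multiplies $\beta$ by $t^j$ and changes
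neither $\rho'$, $\rho''$ nor $\chi_\na$. Since the limit in \eqref{eq:def} is an
infimum, for every $n$ we get
\[
n\chi_\na\leq\sE\max\big(\kappa'_\na(\ell_n),\ \kappa''_\na(\ell_n),\
\log\norm{\beta(\ell_n)}_\na-j\big).
\]
The integrand lies between the integrable functions $\kappa'_\na(\ell_n)$ and
$\kappa_\na(\ell_n)$, so we may let $j\to\infty$ and obtain
\[
\chi_\na\leq\sE\max\left(\frac{\kappa'_\na(\ell_n)}{n},\
\frac{\kappa''_\na(\ell_n)}{n}\right).
\]
By Kingman's theorem the right hand side tends to $\max(\chi'_\na,\chi''_\na)$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:main} in the general case}
We argue by induction on $d$. The absolutely irreducible case, which includes
$d=1$, was settled in \S\ref{subs:irreducible}. So assume that $\rho(G)$ does not
span $M_d(K)$. Its span over $\overline K$ is then a proper subalgebra of
$M_d(\overline K)$, and Burnside's theorem provides a nonzero proper invariant
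subspace of $\overline K{}^d$. By Puiseux's theorem, this subspace has a basis
whose coordinates are meromorphic germs in $u=t^{1/N}$, for some $N$.

Passing from $t$ to $u$ does not affect the statement to be proved. Indeed, the
family $u\mapsto\rho_{u^N}$ has exponents $\chi(u^N)$ and $N\chi_\na$, we have
$\lt=N\log\abs{u}^{-1}$, and $u\mapsto u^N$ maps punctured disks onto punctured
disks. So we may assume that the invariant subspace is defined over $K$.
Conjugating by an element of $\GL(d,K)$ changes neither $\chi_\na$ nor $\chi(t)$
for small $t$, and brings $\rho$ to the form \eqref{eq:blocks}. Lemma
\ref{lem:blocks} and the induction hypothesis now give
\[
\liminf_{t\to0}\frac{\chi(t)}{\lt}\geq\max(\chi'_\na,\chi''_\na)\geq\chi_\na.
\]
Together with the upper bound of Lemma \ref{lem:sandwich}, this proves
\eqref{eq:main}. \qed

\begin{rem}
In the case $d=2$ considered in \cite{DF}, the theorems of Puiseux and Kingman can
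be dispensed with. Unless $\rho(G)$ consists of scalars, the invariant line is an
eigenline of a non-scalar matrix, so it is defined over $K(\sqrt t)$ by the
quadratic formula. The diagonal blocks are characters, so $\kappa'_\na(\ell_n)$
and $\kappa''_\na(\ell_n)$ are sums of independent identically distributed
variables, and the ordinary law of large numbers suffices.
\end{rem}

\end{document}
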